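\documentclass[12pt]{article}

\title{Rich nowhere-zero flows: a counterexample and a new upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
A nowhere-zero flow is rich if adjacent edges carry different absolute values. Luko\v{t}ka conjectured that a graph of maximum degree $\Delta\ge 5$ which has a rich flow has a rich $(\lfloor 3\Delta/2\rfloor+1)$-flow, and he proved that it has a rich $(264\Delta-445)$-flow. We disprove the conjecture with a graph of maximum degree~5, and we lower the general upper bound to $8\Delta+124$.
\end{abstract}

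\section{Introduction}

Our graphs are finite and loopless, and they may have parallel edges unless they are called simple. Let $G$ be an oriented graph. A function $\varphi:E(G)\to\mathbb{R}$ is a \emph{flow} if at each vertex the sum of $\varphi$ over the outgoing edges equals its sum over the incoming edges. It is a \emph{$k$-flow} if its values are integers of absolute value less than $k$. We call a flow \emph{rich} if it is nowhere zero and
\[ |\varphi(e)|\neq|\varphi(f)| \qquad\text{whenever $e$ and $f$ are distinct edges with a common end.} \]
The existence of a rich $k$-flow does not depend on the orientation. A graph is \emph{admissible} if it has a rich $k$-flow for some $k$. This happens exactly when it has no bridge and no 2-edge-cut whose edges share an end.

Tutte \cite{Tutte} conjectured that every bridgeless graph has a nowhere-zero 5-flow, and Seymour \cite{Seymour} proved that it has a nowhere-zero 6-flow. No constant can do the same for rich flows, because the absolute values of a rich flow form a proper edge-colouring. Shannon \cite{Shannon} showed that a graph of maximum degree $\Delta$ can be edge-coloured with $\lfloor 3\Delta/2\rfloor$ colours, and triangles with parallel edges need that many. For $\Delta\ge4$ these triangles are admissible. The following conjecture asserts that, from degree 5 on, Shannon's bound survives the added flow condition.

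\begin{conjecture}[Luko\v{t}ka \cite{Lukotka}]
\label{conj}
Every admissible graph of maximum degree $\Delta\ge5$ has a rich $(\lfloor 3\Delta/2\rfloor+1)$-flow.
\end{conjecture}

The best earlier upper bound known to us comes from the same paper.

\begin{theorem}[Luko\v{t}ka \cite{Lukotka}]
\label{old}
Every admissible graph of maximum degree $\Delta\ge3$ has a rich $(264\Delta-445)$-flow.
\end{theorem}

We prove two results. The first shows that Conjecture~\ref{conj} is false, and the second improves Theorem~\ref{old} for every $\Delta\ge3$.

\begin{theorem}
\label{counter}
There is an admissible simple graph of maximum degree 5 with no rich 8-flow.
\end{theorem}

\begin{theorem}
\label{main}
Every admissible graph of maximum degree $\Delta$ has a rich $(8\Delta+124)$-flow.
\end{theorem}

Our counterexample is special to $\Delta=5$. We do not decide whether the conjectured bound holds for large $\Delta$, and the best coefficient of $\Delta$ is left between $3/2$ and $8$.

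The proof of Theorem~\ref{main} depends on a recent result of Alon, Buci\'{c} and Davies \cite{ABD}. We use the unshifted case of the statement given in \cite[Section~2]{Jafari}.

\begin{theorem}[Alon, Buci\'{c}, Davies]
\label{abd}
Let $K,d\ge1$ and let $A_1,\ldots,A_K$ be nonsingular integer $d\times d$ matrices. Then there is $y\in\mathbb{R}^d$ such that every coordinate of every $A_iy$ is at distance at least $1/(2K)$ from $\mathbb{Z}$.
\end{theorem}

The idea of applying this theorem to the space of flows and then rounding is due to Jafari \cite{Jafari}, who used it for modular orientations and for a proof of the 6-flow theorem. In his work the linear forms to be controlled are the values on single edges. In a 3-edge-connected graph these can be covered by three independent sets, which is the fact behind Jaeger's 8-flow theorem \cite{Jaeger}. For a rich flow we must also control the sum and the difference of the values on any two adjacent edges, and these forms no longer make up a cographic matroid. Our main step is to show that they can be covered by $2\Delta+31$ independent sets.

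\section{A Reduction to Counting}

In this section and the next, $G$ is a connected admissible oriented graph with at least one edge and with maximum degree $\Delta$. Fix a spanning tree of $G$. A flow is determined by its values on the $d=|E(G)|-|V(G)|+1\ge1$ edges outside the tree, and these values are arbitrary. We use them to identify the space of flows with $\mathbb{R}^d$. A \emph{form} is a linear functional on this space.

If $v$ is an end of the edge $e$, let $x_{v,e}$ be the form which gives the amount of flow leaving $v$ along $e$. We call it an \emph{edge form}; it has integer coefficients, and the two ends of $e$ give the same form up to sign. For distinct edges $e,f$ at $v$, we call
\[ x_{v,e}+x_{v,f} \qquad\text{and}\qquad x_{v,e}-x_{v,f} \]
the \emph{sum} and the \emph{difference} of $e$ and $f$ at $v$. Let $\mathcal{L}$ be the set of all edge forms, sums and differences, where forms that agree up to sign are counted only once. A flow is rich if and only if no member of $\mathcal{L}$ vanishes on it. Since $G$ is admissible, $\mathcal{L}$ does not contain the zero form.

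\begin{lemma}
\label{count}
An $r$-dimensional space of forms contains at most $(2\Delta+31)r$ members of $\mathcal{L}$.
\end{lemma}

We postpone the proof to Section~\ref{sec:count} and first deduce Theorem~\ref{main}. We need the matroid partition theorem \cite{Edmonds}: a finite set of vectors can be partitioned into $K$ linearly independent sets if every subset of rank $r$ has at most $Kr$ elements. We also need the usual rounding of flows.

\begin{observation}
\label{round}
For every flow $\psi$ there is an integer flow $\chi$ with $|\chi(e)-\psi(e)|<1$ for every edge $e$.
\end{observation}

\begin{proof}
No vertex meets exactly one edge with a non-integer value, so if there are such edges then they contain a cycle. Push flow around this cycle until some value on it first becomes an integer, and repeat. Each value ends at its floor or its ceiling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
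Components can be treated separately, so let $G$ be as above. Put $K=2\Delta+31$ and $N=4K=8\Delta+124$. By Lemma~\ref{count} and the matroid partition theorem, $\mathcal{L}$ is a union of $K$ independent sets. Extend each of them to a basis by adding coordinate forms, and apply Theorem~\ref{abd} to the $K$ integer matrices which have these bases as rows. Multiplying the resulting vector by $N$, we obtain a flow $\psi$ such that for every $\ell\in\mathcal{L}$ the number $\ell(\psi)$ is at distance at least $N/(2K)=2$ from $N\mathbb{Z}$.

Let $\chi$ be the integer flow given by Observation~\ref{round}. Each $\ell\in\mathcal{L}$ is a signed sum of at most two edge values, so $|\ell(\chi)-\ell(\psi)|<2$. Hence
\[ \ell(\chi)\not\equiv0\pmod N \qquad\text{for every }\ell\in\mathcal{L}. \]
Now apply Observation~\ref{round} to $\chi/N$ to obtain an integer flow $\eta$, and put $\varphi=\chi-N\eta$. Then $\varphi$ is an $N$-flow and $\ell(\varphi)\equiv\ell(\chi)\not\equiv0\pmod N$ for every $\ell\in\mathcal{L}$. So $\varphi$ is rich.
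\end{proof}

\section{Counting Forms}
\label{sec:count}

We start with edge forms alone. They are defined in the same way for any connected graph $H$. For $S\subseteq E(H)$, let $\rho(S)$ be the rank of the edge forms of $S$, and let $p$ be the number of components of $H-S$. The flows which vanish on $S$ are the flows of $H-S$, and they form a space of dimension $|E(H)|-|S|-|V(H)|+p$. Therefore
\begin{equation}
\label{rank}
\rho(S)=|S|-p+1.
\end{equation}
This computation is valid over every field. In particular, \emph{the edge forms of $S$ still have rank $\rho(S)$ when their coefficients are reduced modulo 2}. Below, $\deg_S(v)$ is the number of edges of $S$ at $v$, and $t^+=\max\{t,0\}$.

\begin{lemma}
\label{edges}
Let $H$ be a connected bridgeless graph and let $S\subseteq E(H)$. Then
\begin{enumerate}[label=(\roman*)]
\item $\sum_{v\in V(H)}(\deg_S(v)-2)^+\le2\rho(S)$, and
\item up to sign, the edges of $S$ have at most $3\rho(S)$ distinct edge forms.
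\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. If $X$ is the vertex set of a component of $H-S$, then $\sum_{v\in X}\deg_S(v)\ge2$. This is clear when $p=1$, and otherwise it holds because $H$ is connected and bridgeless. It follows that
\[ \sum_{v\in X}(\deg_S(v)-2)^+\le\Bigl(\sum_{v\in X}\deg_S(v)\Bigr)-2. \]
The right-hand sides add up to $2|S|-2p$, so (i) follows from (\ref{rank}).

For (ii), keep only one edge of $S$ for each form up to sign; this does not change $\rho(S)$. If now $p=1$, then $|S|=\rho(S)$. Otherwise at least three edges of $S$ leave each component of $H-S$, since the two edges of a 2-edge-cut have the same form up to sign. Thus $3p\le2|S|$, and (\ref{rank}) gives $\rho(S)>|S|/3$.
\end{proof}

Next we turn to sums and differences. A \emph{pair} consists of a vertex $v$ of $G$ and two distinct edges at $v$. A \emph{pairing} is a set of pairs in which any two pairs at the same vertex have no edge in common. (An edge may belong to one pair at each of its ends.)

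\begin{lemma}
\label{pairing}
Let $P$ be a pairing and let $W$ be an $r$-dimensional space of forms. Then
\begin{enumerate}[label=(\roman*)]
\item up to sign, $W$ contains at most $3r$ forms that are edge forms or sums of pairs in $P$, and
\item at most $4r$ pairs in $P$ have their difference in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a graph $H$ as follows. For each pair $\pi\in P$, say with edges $e,f$ at $v$, detach $e$ and $f$ from $v$, attach them to a new vertex $v_\pi$, and add a new edge $g_\pi$ from $v$ to $v_\pi$. Our spanning tree together with the new edges is a spanning tree of $H$. So the flows of $H$ have the same coordinates as those of $G$. The old edges keep their forms, and the form of $g_\pi$ is $x_{v,e}+x_{v,f}$. None of these forms is zero, so $H$ is bridgeless. Applying Lemma~\ref{edges}(ii) to the edges of $H$ whose forms lie in $W$ proves (i).

Let $P'$ be the set of pairs in $P$ whose difference lies in $W$. These differences have integer coefficients and rank at most $r$, so they have rank at most $r$ modulo 2. The sum and the difference of a pair agree modulo 2. Hence the edge forms of $S_0=\{g_\pi:\pi\in P'\}$ have rank at most $r$ modulo 2, and by the remark following (\ref{rank}) we get $\rho(S_0)\le r$.

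Let $S$ be the set of edges of $H$ which meet some $v_\pi$ with $\pi\in P'$. The two edge forms of a pair are real linear combinations of its sum and its difference. So all edge forms of $S$ lie in the span of $W$ and the edge forms of $S_0$, and $\rho(S)\le2r$. Since $\deg_S(v_\pi)=3$ for each $\pi\in P'$, Lemma~\ref{edges}(i) gives $|P'|\le2\rho(S)\le4r$.
\end{proof}

Covering all pairs would take about $\Delta$ pairings. We get by with three, because a vertex at which $W$ contains many sums and differences can be handled directly by Lemma~\ref{edges}.

\begin{proof}[Proof of Lemma \ref{count}]
Let $W$ be an $r$-dimensional space of forms. At each vertex $v$, call two edges $e,f$ equivalent if $x_{v,e}\equiv\pm x_{v,f}\pmod W$. This partitions the edges at $v$ into \emph{classes}; classes at different vertices are regarded as different. A class is \emph{null} if its edge forms lie in $W$. Every sum or difference that lies in $W$ comes from two edges of one class. If both the sum and the difference of two edges lie in $W$, then their class is null. So a class of size $s$ contributes at most $s(s-1)$ sums and differences to $W$ if it is null, and at most $s(s-1)/2$ otherwise.

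Define the \emph{excess} of a class of size $s$ to be $s-2$ if it is null and $s-4$ otherwise. Call a class \emph{large} if its excess is positive, and \emph{small} if not.

We claim that the excesses of the large classes add up to at most $2r$. Let $S$ be the union of the large classes, and let $t$ be the number of large classes that are not null. The edge forms of $S$ lie in the span of $W$ and one form from each of these $t$ classes, so $\rho(S)\le r+t$. The classes at any one vertex are disjoint, so Lemma~\ref{edges}(i) gives
\[ \sum_{C\text{ large}}(|C|-2)\le\sum_{v\in V(G)}(\deg_S(v)-2)^+\le2r+2t. \]
Subtracting $2t$ proves the claim. Now
\[ s(s-1)\le(s+3)(s-2)\quad\text{for }s\ge3, \qquad \tfrac12s(s-1)\le(s+5)(s-4)\quad\text{for }s\ge5. \]
Thus the contribution of a large class is at most $\Delta+5$ times its excess, and the large classes together contribute at most $(2\Delta+10)r$ forms.

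A small class has at most four edges. As $K_4$ is 3-edge-colourable, the pairs within such a class can be split into three sets of disjoint pairs. Doing this for all small classes, we obtain three pairings which contain every pair within a small class. By Lemma~\ref{pairing}, the edge forms in $W$ and the forms contributed by small classes number at most $3(3r+4r)=21r$ up to sign. Altogether $W$ contains at most $(2\Delta+31)r$ members of $\mathcal{L}$.
\end{proof}

\section{The Counterexample}

Let $T$ be the triangle whose sides consist of three, two and two parallel edges. We call the edges of the first side \emph{heavy} and the other four \emph{light}. The degrees of $T$ are $5,5,4$. Orient all edges in the same direction around the triangle. Then a function on $E(T)$ is a flow exactly when its sums over the three sides are equal. For example, the values $(1,7,-6)$, $(5,-3)$, $(4,-2)$ form a rich 8-flow.

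\begin{lemma}
\label{five}
In every rich 8-flow of $T$, the absolute value 5 occurs on a light edge and on no heavy edge.
\end{lemma}

\begin{proof}
The seven edges are pairwise adjacent, so each of $1,\ldots,7$ occurs exactly once as an absolute value. Let $\sigma$ be the common sum of the sides. Since $3\sigma\equiv1+\cdots+7\equiv0\pmod2$, each side carries an even number of odd values.

Suppose that 5 occurs on a heavy edge. Then the heavy edges have absolute values $5,a,b$ with $a\in\{1,3,7\}$ and $b\in\{2,4,6\}$. One light side carries the two remaining odd values, and the other carries the two remaining even values. For $a=1,3,7$ the odd side shows that $|\sigma|$ lies in $\{4,10\}$, $\{6,8\}$, $\{2,4\}$ respectively. For $b=2,4,6$ the even side shows that $|\sigma|$ lies in $\{2,10\}$, $\{4,8\}$, $\{2,6\}$ respectively. This rules out $(a,b)=(1,6)$ and $(a,b)=(3,2)$, and it determines $|\sigma|$ in the other seven cases.
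\[
\begin{array}{c|c|l}
(a,b) & |\sigma| & \text{values of } |5\pm a\pm b| \\ \hline
(1,2) & 10 & 2,\ 4,\ 6,\ 8 \\
(1,4) & 4 & 0,\ 2,\ 8,\ 10 \\
(3,4) & 8 & 2,\ 4,\ 6,\ 12 \\
(3,6) & 6 & 2,\ 4,\ 8,\ 14 \\
(7,2) & 2 & 0,\ 4,\ 10,\ 14 \\
(7,4) & 4 & 2,\ 6,\ 8,\ 16 \\
(7,6) & 2 & 4,\ 6,\ 8,\ 18
\end{array}
\]
In no case can the heavy side have sum $\sigma$, a contradiction.
\end{proof}

We now force the light edges of one copy of $T$ to agree with heavy edges of other copies. Let $G_1,G_2$ be disjoint oriented graphs, and for $i=1,2$ let $e_i$ be an edge of $G_i$ directed from $u_i$ to $v_i$. Their \emph{2-sum} along $e_1$ and $e_2$ is obtained by deleting these edges and adding edges from $u_1$ to $v_2$ and from $u_2$ to $v_1$. This operation preserves all degrees.

\begin{observation}
\label{twosum}
The 2-sum has a rich $k$-flow if and only if $G_1$ and $G_2$ have rich $k$-flows $\varphi_1$ and $\varphi_2$ with $\varphi_1(e_1)=\varphi_2(e_2)$, and corresponding flows agree on the undeleted edges. If $G_1$ and $G_2$ are admissible, then so is the 2-sum.
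\end{observation}

\begin{proof}
The two new edges form an edge-cut and cross it in opposite directions, so every flow gives them the same value. Assigning this value to $e_1$ and $e_2$ matches the flows of the 2-sum with the pairs of flows satisfying $\varphi_1(e_1)=\varphi_2(e_2)$. Each vertex sees the same values before and after, which proves the first assertion. For the second, take any rich integer flows $\varphi_1,\varphi_2$ and multiply them by $\varphi_2(e_2)$ and $\varphi_1(e_1)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start with a copy $T_0$ of $T$. For each of its four light edges in turn, take the 2-sum along that edge and a heavy edge of a new copy of $T$. The resulting graph $G_0$ has 15 vertices and maximum degree 5, and it is admissible by Observation~\ref{twosum}. A rich 8-flow of $G_0$ would give rich 8-flows of all five copies of $T$, in which every light edge of $T_0$ has the same value as a heavy edge of another copy. By Lemma~\ref{five}, one of these light edges has absolute value 5 and none of these heavy edges does. So $G_0$ has no rich 8-flow.

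Finally we remove the parallel edges. The graph $K_4$ is admissible: put the values $1,3,7$ on a directed triangle, so that the other three edges get the absolute values $2,4,6$. Take a 2-sum with a new copy of $K_4$ along every edge of $G_0$ that is parallel to another edge. The result is a simple graph of maximum degree 5. By Observation~\ref{twosum} it is admissible and has no rich 8-flow.
\end{proof}

\end{document}
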